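\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cM}{\overline{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\tr}{\operatorname{tr}}
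\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\quot}{/\!\!/}

\begin{document}

\title{On the rigidity of Hassett moduli spaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14D15, 14D23, 14G17}
\keywords{Moduli of weighted curves, infinitesimal deformations, positive characteristic, wild quotients}

\begin{abstract}
We study how the deformations of Hassett's moduli of weighted stable curves of genus $g$ with $n\geq 3$ markings depend on the weights and on the ground field. The stack $\Mb_{g,A[n]}$ is always rigid, and we give a wall-crossing formula for all the cohomology groups of its tangent bundle. For $g+n>4$ we determine the first order deformations of the coarse space $\cM_{g,A[n]}$ over any field. This space is rigid except for two types of weights with $(g,n)=(1,4)$ in characteristic two, where the space of first order deformations has dimension three and one respectively. We also determine, over any field, the deformations of the genus zero spaces with weights summing to two.
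\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
To a vector $A[n]=(a_1,\dots,a_n)$ of rational weights with $0<a_i\leq 1$ and $2g-2+\sum a_i>0$, B. Hassett \cite{Ha} associated a compactification $\Mb_{g,A[n]}$ of $\mathcal{M}_{g,n}$. It is a smooth proper Deligne--Mumford stack over $\mathbb{Z}$, and it equals $\Mb_{g,n}$ when all the weights are one. We consider it over a field $K$ and write $\cM_{g,A[n]}$ for its coarse moduli space.

P. Hacking \cite{Hac} proved that $\Mb_{g,n}$ is rigid in characteristic zero. B. Fantechi and A. Massarenti \cite{FM1} proved the rigidity of $\cM_{0,n}$ over any field, and that of $\cM_{g,n}$ for $g+n>4$ in characteristic zero. In \cite[Theorems 1, 2]{FM2} they extended these three statements to all weights. In positive genus all of these results rest on Kodaira vanishing, and those on coarse spaces also use the fact that the automorphism groups are tame.

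In this paper we remove the hypothesis on the characteristic, and find that the answer then depends on the weights. For $n\leq 2$ the stack is $\Mb_{g,n}$ whatever the weights are, so we assume $n\geq 3$. Call $I\subseteq\{1,\dots,n\}$ \emph{light} if $\sum_{i\in I}a_i\leq 1$, and \emph{heavy} otherwise. The following statement collects Theorems \ref{wall} and \ref{stack}.

\begin{theoremn}\label{A}
Let $K$ be any field and $n\geq 3$. The stack $\Mb_{g,A[n]}$ is rigid for every $g$ and every $A[n]$. Moreover, for every $p$,
$$H^p(\Mb_{g,A[n]},T)\cong H^p(\Mb_{g,n},T)\oplus\bigoplus_{I\ \mathrm{light},\ |I|\geq 3}H^p(\Mb_{g,n-|I|+1},\psi_1^{\vee})^{\oplus(|I|-1)}.$$
If $g=0$ this group vanishes for all $p>0$. If $g\geq 1$, $r\geq 2$, and light sets have at most $r$ elements, it vanishes for all $p\leq\max\{1,n-r\}$.
\end{theoremn}

Our main result, proved in Section \ref{Scoarse}, concerns the coarse spaces.

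\begin{theoremn}\label{B}
Let $K$ be any field, $n\geq 3$ and $g+n>4$. Then $\cM_{g,A[n]}$ fails to be rigid if and only if the following conditions all hold:
\begin{itemize}
\item[-] $\ch(K)=2$ and $(g,n)=(1,4)$;
\item[-] $a_1+a_2+a_3+a_4>1$;
\item[-] at most one set of three markings is heavy.
\end{itemize}
In this case the space of first order deformations has dimension three if no triple is heavy, and dimension one otherwise.
\end{theoremn}

For instance, in characteristic two and genus one, the weights
$$\left(\tfrac14,\tfrac14,\tfrac14,\tfrac14\right),\quad\left(\tfrac13,\tfrac13,\tfrac13,\tfrac13\right),\quad\left(\tfrac25,\tfrac25,\tfrac25,\tfrac15\right),\quad\left(\tfrac12,\tfrac12,\tfrac12,\tfrac12\right)$$
give spaces of first order deformations of dimension $0$, $3$, $1$ and $0$. So \cite[Theorem 2]{FM2} does not extend to characteristic two, and the rigidity of a Hassett space follows neither from that of its stack nor from that of $\cM_{g,n}$. The exceptional deformations are obtained by translating the markings along the elliptic curve and dividing by the Hasse invariant. The automorphisms of the supersingular curve make this division possible for four markings, but not for more.

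In Section \ref{Stwo} we turn to weights summing to two. The case of the Segre cubic, with six weights equal to $\frac13$, is \cite[Theorem 3.2]{FM2}. In Theorem \ref{two} we treat all weights $a_i<1$ over any field: such a space is rigid unless $n=6$ and some triple has weight exactly one.

The reduction to $\psi$-classes is Hacking's, and the comparison of different weights by blow-ups comes from \cite{FM2}. In place of Kodaira vanishing we use the computation behind Y.-P. Lee's $K$-theoretic string equation \cite{Lee}. For the coarse spaces we restrict deformations to the locus without automorphisms, as in M. Schlessinger's work on quotient singularities \cite{Sch}. In characteristic two we meet the involution on a blown-up threefold, with seven special points, studied by B. Totaro in \cite[Section 5]{To}. We do not treat $n\leq 2$, nor the coarse spaces with $(g,n)=(1,3)$, whose rigidity is not addressed in \cite{FM2} either.

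\section{Preliminaries on Hassett moduli spaces}
Coarse spaces, coherent cohomology and first order deformations commute with field extensions. Hence we assume from now on that $K$ is algebraically closed.

A connected nodal curve $C$ with smooth marked points $x_1,\dots,x_n$ is stable of type $A[n]$ if $\omega_C(\sum a_ix_i)$ is ample and the markings lying at any one point form a light set. The stack $\Mb_{g,A[n]}$ depends only on the collection of light sets. We write $\psi_i$ for the cotangent line bundle at $x_i$, $\mathbb{E}$ for the Hodge bundle, and $\lambda=\mathbb{E}=\psi_1$ on $\Mb_{1,1}$. The divisor of curves with a rational tail carrying exactly the markings in $I$ is denoted by $D_I$.

\subsection{Elementary reductions}
Decreasing the weights slightly does not change the light sets, so we may take $A[n]$ general. The segment from $(1,\dots,1)$ to $A[n]$ then crosses the walls $\sum_{i\in I}a_i=1$ one at a time. This factors the reduction morphism $\Mb_{g,n}\to\Mb_{g,A[n]}$ into \emph{elementary reductions}
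$$\rho_I:\X^+\longrightarrow\X^-,$$
one for each light set $I$ with $|I|\geq 2$. We take the weights of $\X^-$ on the wall, so that $I$ is a maximal light set for $\X^-$.

Let $Z_I\subset\X^-$ be the locus where the markings in $I$ coincide. It is a Hassett stack with $n-|I|+1$ markings, and the merged marking $*$ has weight one. The morphism $\rho_I$ is the blow-up of $Z_I$, with exceptional divisor $D_I$ \cite[Proposition 4.5, Remark 4.6]{Ha}; for $|I|=2$ it is an isomorphism. Locally $Z_I$ is a diagonal in a fibre power of a smooth family of curves. Hence, as in \cite[Proposition 2.2]{FM2},
\begin{equation}\label{normal}
N_{Z_I}=\Big(\bigoplus_{i\in I}\psi_i^{\vee}|_{Z_I}\Big)\Big/\psi_*^{\vee}\cong(\psi_*^{\vee})^{\oplus(|I|-1)}.
\end{equation}
We have $\rho_I^*\psi_i=\psi_i(-D_I)$ for $i\in I$, and $\rho_I^*\psi_i=\psi_i$ otherwise. Since $R\rho_{I*}\OO=\OO$, it follows that
\begin{equation}\label{same}
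H^p(\Mb_{g,A[n]},L)=H^p(\Mb_{g,n},L)
\end{equation}
whenever $L$ is a product of powers of the $\psi_i$ with $a_i=1$.

\subsection{Kapranov's morphism}\label{Skap}
Let $\C$ be a genus zero Hassett space with a marking $*$ of weight one and $m\geq 3$ further markings. Placing $*$ at infinity and the other markings at $z_1,\dots,z_m\in\Aff^1$ defines a reduction morphism
$$\C\longrightarrow\PP^{m-2}=\PP(K^m/K),$$
where $K\subset K^m$ is the diagonal. It is a composition of blow-ups with smooth centres, and $\psi_*$ is the pull-back of $\OO(1)$; see \cite{Ka} and \cite[Section 6]{Ha}. In particular $\psi_*^{\vee}$ has no cohomology, and
$$H^0(\C,T_\C\otimes\psi_*^{-k})\subseteq H^0(\PP^{m-2},T(-k)).$$
For $k=1$ the right-hand side consists of the fields $\partial_v=\sum v_a\,\partial/\partial z_a$ with $v\in K^m/K$. For $k\geq 2$ and $m\geq 4$ it is zero. We write $z_{ab}=z_a-z_b$. If $y=\prod\ell^{\pm1}$ is a product of pairwise non-proportional linear forms and their inverses, then
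\begin{equation}\label{dlog}
\partial_vy/y=\sum\pm\,\ell(v)/\ell,\quad\text{and the functions }1/\ell\text{ are linearly independent.}
\end{equation}

\subsection{Deformations and cohomology}
We denote the space of first order deformations by $T^1$, and \emph{rigid} means $T^1=0$. This space is $H^1(\X,T_\X)$ for a smooth Deligne--Mumford stack $\X$, and $\Ext^1(\Omega_X,\OO_X)$ for a variety $X$.

Our stacks need not be tame, so cohomology is always computed on the stack. It satisfies the K\"unneth formula and commutes with filtered colimits. Let $G$ be a finite group acting on a stack $\mathcal{Y}$. If the pull-back to $\mathcal{Y}$ of a sheaf on $[\mathcal{Y}/G]$ has no cohomology in degrees $\leq p$, then neither does the sheaf, by the Hochschild--Serre spectral sequence.

\section{On the rigidity of $\Mb_{g,A[n]}$}
We begin with two vanishing results for $\psi$-classes which hold in every characteristic.

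\begin{Lemma}\label{string}
Let $3g-3+m>0$ and $L=\psi_1^{-k_1}\otimes\dots\otimes\psi_s^{-k_s}$, with $1\leq s\leq m$ and all $k_i\geq 1$. Set $m_0=s$ if $g\geq1$, and $m_0=\max\{s,4\}$ if $g=0$. Then $H^p(\Mb_{g,m},L)=0$ for $p\leq m-m_0$.
\end{Lemma}
\begin{proof}
We prove this for all the bundles $L\otimes(\mathbb{E}^{\vee})^{\otimes e}$ with $e\geq0$, by induction on $m\geq m_0$. For $m=m_0$ we must show that there are no sections. On a general fibre of the map forgetting the last point, $\mathbb{E}$ is trivial and each $\psi_i$ has positive degree. If $(g,m)=(1,1)$ there is no such map, but then the bundle is a negative power of $\lambda$.

For $m>m_0$ let $\pi$ forget the last point. Let $S_i$ be the tautological sections and $S=\sum_{i\leq s}k_iS_i$. Then $L=(\pi^*L)(-S)$ and $\pi_*\OO(-S)=0$, so
$$H^p(\Mb_{g,m},L\otimes(\mathbb{E}^{\vee})^{\otimes e})=H^{p-1}(\Mb_{g,m-1},L\otimes(\mathbb{E}^{\vee})^{\otimes e}\otimes R^1\pi_*\OO(-S)).$$
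The exact sequence
$$0\to\OO\to\pi_*\OO_S\to R^1\pi_*\OO(-S)\to\mathbb{E}^{\vee}\to0$$
shows that $R^1\pi_*\OO(-S)$ is an iterated extension of $\mathbb{E}^{\vee}$ and of line bundles $\psi_i^{l}$ with $0\leq l<k_i$. The inductive hypothesis applies to each piece.
\end{proof}

\begin{Lemma}\label{onepoint}
For $g\geq1$ we have $H^1(\Mb_{g,1},\psi_1^{\vee})=0$.
\end{Lemma}
\begin{proof}
Let $g\geq2$. By relative duality the group is $\Hom(F,\OO)$, where $F=\pi_*\omega_\pi^{2}$ is the logarithmic cotangent bundle of $\Mb_g$. In every characteristic, the pull-back of $F$ to a smooth projective curve has no quotient line bundle of negative degree \cite[Theorem 4.3]{Ko}. Any two points of $\Mb_g$ lie on the image of such a curve, so a non-zero map $F\to\OO$ is surjective. Its existence forces $c_{3g-3}(F)=0$. But the degree of this class does not depend on the field. Over $\mathbb{C}$ it is, up to sign, the orbifold Euler characteristic $\chi(\mathcal{M}_g)=\zeta(1-2g)/(2-2g)\neq0$ \cite{HZ}.

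Let $g=1$. If $\ch(K)\neq2$ the elliptic involution acts on $\lambda^{-1}$ by $-1$, and all cohomology vanishes. In characteristic two, let $R=K[\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_6]$ be the ring of Weierstrass coefficients, with $\deg\alpha_i=i$. Let $U$ be the group of substitutions $x\mapsto x+r$, $y\mapsto y+sx+t$. Then $\Mb_{1,1}$ is the quotient of $\Aff^5\setminus\{\alpha_1=\alpha_3=0\}$ by $U\rtimes\mathbb{G}_m$. So it suffices to show that $H^1(U,R)$ and $H^2_{(\alpha_1,\alpha_3)}(R)^U$ vanish in degree $-1$.

The first group is computed by a non-negatively graded complex. The module $H^2_{(\alpha_1,\alpha_3)}(R)$ is free over $K[\alpha_2,\alpha_4,\alpha_6]$ with basis $\alpha_1^{-i}\alpha_3^{-l}$, $i,l\geq1$. The group $U$ fixes $\alpha_1$ and sends $\alpha_3$ to $\alpha_3+r\alpha_1$. In an invariant element, the coefficient of the lexicographically largest $(i,l)$ is therefore an invariant function on $\{\alpha_1=\alpha_3=0\}$. As $U(K)$ is transitive on this locus, that coefficient is constant. Hence non-zero homogeneous invariants have degree at most $-4$.
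\end{proof}

The next statement is the starting point for the wall-crossing.

\begin{Proposition}\label{start}
If $g\geq1$ and $n\geq3$, then $H^p(\Mb_{g,n},T)=0$ for $p\leq n-2$.
\end{Proposition}
\begin{proof}
Let $\mathcal{B}$ be the boundary, $\nu:\mathcal{B}^{\nu}\to\Mb_{g,n}$ its normalization, and $\mathcal{N}$ the normal bundle of $\nu$. Over any field we have
\begin{equation}\label{hacking}
0\to T(-\log\mathcal{B})\to T\to\nu_*\mathcal{N}\to0,\qquad H^p(T(-\log\mathcal{B}))=H^{p+1}(\Mb_{g,n+1},\psi_{n+1}^{\vee});
\end{equation}
see \cite[Sections 3, 4]{Hac} and \cite[Section 2]{FM1}. The last group vanishes for $p\leq n-1$ by Lemma \ref{string}.

On a component $\Mb_{g_1,m_1}\times\Mb_{g_2,m_2}$ of $\mathcal{B}^{\nu}$, with $m_1+m_2=n+2$, we have $\mathcal{N}=\psi^{\vee}\boxtimes\psi^{\vee}$. If $g_1,g_2\geq1$, there is no cohomology in degrees below $m_1+m_2$. If $g_1=0$ and $m_1\geq4$, there is none at all. If $g_1=0$ and $m_1=3$, there is none in degrees $\leq m_2-1=n-2$. On the remaining component $[\Mb_{g-1,n+2}/S_2]$, the bundle $\mathcal{N}$ pulls back to $\psi_{n+1}^{\vee}\otimes\psi_{n+2}^{\vee}$. By Lemma \ref{string} this has no cohomology in degrees $\leq n-2$.
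\end{proof}

\begin{Theorem}\label{wall}
Over any field and for every $p$,
$$H^p(\Mb_{g,A[n]},T)\cong H^p(\Mb_{g,n},T)\oplus\bigoplus_{I\ \mathrm{light},\ |I|\geq 3}H^p(\Mb_{g,n-|I|+1},\psi_1^{\vee})^{\oplus(|I|-1)}.$$
\end{Theorem}
\begin{proof}
Consider an elementary reduction with $|I|\geq3$, and set $m=n-|I|+1$. The cokernel of $T_{\X^+}\to\rho_I^*T_{\X^-}$ is the bundle $\rho_I^*N_{Z_I}/\OO(-1)$ on $D_I$, whose derived direct image is $N_{Z_I}$. This gives an exact sequence
$$\cdots\to H^p(T_{\X^+})\to H^p(T_{\X^-})\to H^p(Z_I,N_{Z_I})\to H^{p+1}(T_{\X^+})\to\cdots.$$
By (\ref{normal}) and (\ref{same}) it suffices to prove that the map to $H^p(Z_I,N_{Z_I})$ is onto for all $p$. For $i\in I$, moving $x_i$ defines a map $\psi_i^{\vee}\to T_{\X^-}$, and these maps induce the presentation (\ref{normal}). So it is enough to show that the restriction
\begin{equation}\label{restr}
H^p(\X^-,\psi_i^{\vee})\longrightarrow H^p(Z_I,\psi_*^{\vee})=H^p(\Mb_{g,m},\psi_*^{\vee})
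\end{equation}
is onto.

Let $\rho:\Mb_{g,n}\to\X^-$ be the reduction. Let $\pi:\Mb_{g,n}\to\Mb_{g,m}$ forget $I\setminus\{i\}$ and rename $i$ as $*$. Summing over sets $J\ni i$ with $|J|\geq2$, we have
$$\pi^*\psi_*^{\vee}=\psi_i^{\vee}\Big(\sum_{J\subseteq I}D_J\Big)\ \subseteq\ \psi_i^{\vee}\Big(\sum_{J\text{ light for }\X^-}D_J\Big)=\rho^*\psi_i^{\vee}.$$
Let $s$ be the section of $\pi$ which attaches at $*$ a fixed smooth rational tail marked by $I$. Its image meets $D_J$, for $J\ni i$, only if $J\supseteq I$. As $I$ is a maximal light set, the inclusion above is an isomorphism along $s$. Moreover $\rho\circ s$ is the reduction morphism onto $Z_I$. Therefore the composition
$$H^p(\Mb_{g,m},\psi_*^{\vee})\xrightarrow{\pi^*}H^p(\Mb_{g,n},\pi^*\psi_*^{\vee})\to H^p(\Mb_{g,n},\rho^*\psi_i^{\vee})=H^p(\X^-,\psi_i^{\vee})$$
is a right inverse of (\ref{restr}).
\end{proof}

\begin{Theorem}\label{stack}
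Let $n\geq3$ and $r\geq2$, and assume that light sets have at most $r$ elements. Over any field, $H^p(\Mb_{g,A[n]},T)$ vanishes for $p>0$ if $g=0$, and for $p\leq\max\{1,n-r\}$ if $g\geq1$. In particular $\Mb_{g,A[n]}$ is rigid.
\end{Theorem}
\begin{proof}
We apply Theorem \ref{wall}. For $g=0$ and $p>0$, the first summand vanishes by \cite[Theorem 3.1]{FM1} and the others by Section \ref{Skap}. For $g\geq1$ the first summand vanishes by Proposition \ref{start}. The summand indexed by $I$ vanishes for $p\leq n-|I|$ by Lemma \ref{string}. This range contains $p=1$ unless $|I|=n$, and that case is Lemma \ref{onepoint}.
\end{proof}

\begin{Remark}
The proof of Lemma \ref{string} gives $H^m(\Mb_{1,m},\psi_1^{\vee})=H^1(\Mb_{1,1},\lambda^{-m})$. In characteristic zero $\Mb_{1,1}=\PP(4,6)$, so this group is non-zero for $m=10$. Hence $H^{10}(T)\neq0$ for $g=1$ and twelve weights equal to $\frac13$, and the bound $n-r$ cannot be raised in general. This also shows that the vanishing of $H^p(\psi_i^{\vee})$ stated in \cite[Theorem 2.5]{FM2}, which we do not use, needs a restriction on $p$.

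The hypothesis $n\geq3$ cannot be dropped either. For $\Mb_{1,2}$ in characteristic two, the group $H^2(T(-\log\mathcal{B}))=H^1(\lambda^{-3})$ vanishes by the proof of Lemma \ref{onepoint}, while $H^1(\mathcal{N})$ contains $H^1(\cM_{0,4},\OO(-2))^{S_2}=K$. So $H^1(T)\neq0$ by (\ref{hacking}).
\end{Remark}

\section{On the rigidity of $\cM_{g,A[n]}$}\label{Scoarse}
In genus zero the stack is a scheme, and Theorem \ref{B} follows from Theorem \ref{stack}. Throughout this section
$$g\geq1,\qquad n\geq3,\qquad(g,n)\neq(1,3).$$
We set $\X=\Mb_{g,A[n]}$ and $X=\cM_{g,A[n]}$, and let $q:\X\to X$ be the projection. The variety $X$ is normal. Local computations are made on \'etale charts over which $q$ is the quotient by the automorphism group of a point. The locus $V$ of curves without non-trivial automorphisms is open in both $\X$ and $X$.

\subsection{Tails and automorphisms}
We need the boundary divisors of curves with a tail of one of three kinds: genus one without markings, genus one with a single marking, and genus two without markings. The first of these divisors is denoted by $\Delta$, and $D=q(\Delta)$. It is empty if $g=1$ and $\sum a_i\leq1$.

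When non-empty, each of them is the image of a product $\mathcal{T}\times\C$. Here $\mathcal{T}$ is $\Mb_{1,1}$, $\Mb_{1,2}$ or $\Mb_{2,1}$, and $\C$ is a Hassett stack with a marking $*$ of weight one and $m\geq2$ further markings. The normal bundle is $N=\psi_*^{\vee}\boxtimes\psi_*^{\vee}$. If $\C$ has genus zero then $m\geq3$, and $m\geq4$ in the case of $\Delta$.

Fix a point of $\mathcal{T}$. We define a \emph{test family} $\Gamma$ over it as follows. If $\C$ has genus zero, $\Gamma$ is all of $\C$. Otherwise $\Gamma\cong C$ is obtained by letting $*$ run along a general $m$-pointed curve $C$.

\begin{Lemma}\label{test}
Let $k\geq1$. Then $H^0(\Gamma,N^k)=0$. The space $H^0(\Gamma,T_\X\otimes N^k)$ is zero if $\C$ has positive genus, and equals $H^0(\C,T_\C\otimes\psi_*^{-k})$ if $\C$ has genus zero.
\end{Lemma}
\begin{proof}
The quotient $(T_\X|_\Gamma)/T_\Gamma$ is an iterated extension of $N$ and of trivial bundles. In genus zero $N|_\Gamma$ is the pull-back of $\OO(-1)$. In positive genus $N|_\Gamma=\omega_C(x_1+\dots+x_m)^{\vee}$ has negative degree, and $\deg T_C\leq0$.
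\end{proof}

\begin{Lemma}\label{aut}
Let $Z$ be an irreducible component of $\X\setminus V$ of codimension at most two which is not contained in $\Delta$. Then $Z$ is the image of $\W\times\C\subset\mathcal{T}\times\C$, where $\mathcal{T}$ is $\Mb_{1,2}$ or $\Mb_{2,1}$ and $\W$ is a divisor. At a general point of $Z$, the tail is a general curve attached at a fixed point of its elliptic or hyperelliptic involution, and this involution generates the automorphism group.
\end{Lemma}
\begin{proof}
First let all the weights be one. Recall that a general curve of genus at least three has no non-trivial automorphism, and a general curve of genus two has only one \cite{Po}. Non-trivial automorphisms have finitely many fixed points. Hence the locus of curves with such automorphisms in $\mathcal{M}_{h,l}$ is empty for $h=0$, and has codimension at least $l-1$, $l$, $l+1$ for $h=1$, $h=2$, $h\geq3$ respectively.

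The general curve of $Z$ has at most two nodes. These bounds, applied to the normalization with its $n$ markings, exclude smooth curves and irreducible curves with one node. If there is one separating node, they show that one component has type $(h,l)=(1,2)$ or $(2,1)$ and moves in a divisor $\W$. On the interior this divisor is quasi-finite over $\mathcal{M}_{1,1}$ or $\mathcal{M}_2$, hence dominates it. This is the case in the statement.

If there are two nodes, the curve is general in its stratum. Let $\sigma$ be an automorphism. If $\sigma$ fixes a special point of a normalized component and is non-trivial on that component, then by generality the component has type $(1,1)$ or $(0,3)$. There are four dual graphs.
\begin{itemize}
\item[-] There is one component. It has $n+4$ special points, so $\sigma$ is trivial.
\item[-] Two components meet twice. One of them has at least two markings, so $\sigma$ is trivial on it. Then $\sigma$ fixes both nodes and is trivial on the other.
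\item[-] Two components meet once. Then $\sigma$ fixes the separating node, and can be non-trivial only on an unmarked tail of arithmetic genus one.
\item[-] There is a chain of three components. If $\sigma$ exchanged the ends, it would be non-trivial on the middle component, which would carry all the markings. So $\sigma$ fixes all special points, and can be non-trivial only on an unmarked elliptic tail.
\end{itemize}
As $Z\not\subset\Delta$, none of these cases occurs.

For arbitrary weights, an automorphism of a weighted curve extends by the identity to any rational trees attached at its markings. So $Z$ lies in the image of one of the loci just found in $\Mb_{g,n}$, or in the image of the divisor of unmarked elliptic tails. The general curve of such a locus is stable of type $A[n]$ unless the complement of the tail is rational with a light set of markings. In that case the image has codimension $n-1\geq3$ if $g=1$, and $n\geq3$ if $g=2$.
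\end{proof}

\subsection{Deformations away from the elliptic tails}
Our aim here is to show that every first order deformation of $X$ is trivial on $V$.

\begin{Proposition}\label{open}
We have $H^0(\X\setminus\Delta,T_\X)=H^1(\X\setminus\Delta,T_\X)=0$.
\end{Proposition}
\begin{proof}
By Theorem \ref{stack} it suffices to show that $T_\X\otimes(\OO(*\Delta)/\OO)$ has no cohomology in degrees $\leq1$. Filter $\OO(*\Delta)/\OO$ by the number $s$ of local branches of $\Delta$ along which there is a pole, and then by the total order of the pole. Each graded piece is the direct image of a bundle on $[(\Mb_{1,1}^{\,s}\times\C_s)/S_s]$, where $\C_s$ is a Hassett stack of genus $g-s$ with $s$ additional markings of weight one. On the product this bundle is a sum of line bundles $N_1^{k_1}\otimes\dots\otimes N_s^{k_s}$ with $k_i\geq1$, the $N_i$ being the normal bundles of the branches. The pull-back of $T_\X$ is an iterated extension of the $N_i$ and of the tangent bundles of the factors.

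So we must consider external products of $s+1$ bundles, all but at most one of which are products of negative powers of $\psi$-classes. By Lemma \ref{string} and (\ref{same}) such factors have no sections. If $s\geq2$ there are at least two of them, and the K\"unneth formula gives the claim.

Let $s=1$. If the factor on $\C$ is $\psi_*^{-k}$, it has no cohomology in degrees $\leq1$ by Lemma \ref{string}. The remaining bundle is $\lambda^{-k}\boxtimes(T_\C\otimes\psi_*^{-k})$. It has no sections, and its first cohomology group is
$$H^1(\Mb_{1,1},\lambda^{-k})\otimes H^0(\C,T_\C\otimes\psi_*^{-k}).$$
The first factor vanishes for $k=1$ by Lemma \ref{onepoint}. The second vanishes for $k\geq2$ by Lemma \ref{test} and Section \ref{Skap}.
\end{proof}

When $\ch(K)=2$ and an involution $\sigma$ acts on a chart, we write $\tr f=f+\sigma f$.

\begin{Proposition}\label{trivialV}
The restriction map $T^1_X\to H^1(V,T_V)$ is zero.
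\end{Proposition}
\begin{proof}
Let $\xi$ be in the image, and let $S=\X\setminus(V\cup\Delta)$, which has codimension at least two. The obstruction to extending $\xi$ to $\X\setminus\Delta$ is a section $c$ of $\mathcal{H}^2_S(T_\X)$. This sheaf has no sections supported in codimension three or more. By Proposition \ref{open} it suffices to show that $c$ vanishes at the generic point of each $Z$ of Lemma \ref{aut}. Suppose that it does not.

\emph{The leading term of $c$.} Let $\Delta'\supset Z$ be the image of $\mathcal{T}\times\C$. A general test family contained in $Z$ avoids $\Delta$, the other loci of Lemma \ref{aut}, and the self-intersections of $\Delta'$. Near it, $\mathcal{H}^2_S(T_\X)=\mathcal{H}^2_Z(T_\X)$. This sheaf is filtered by the order $k\geq1$ of the pole along $\Delta'$, with graded pieces
$$T_\X\otimes N^k\otimes\big(\OO_{\Delta'}(*Z)/\OO_{\Delta'}\big).$$
Let $c_k\neq0$ be the leading term of $c$. The last factor is filtered by line bundles on $Z$ pulled back from $\W$. So Lemma \ref{test} shows that $\C$ has genus zero and
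$$c_k\in(F/O)\otimes_KH^0(\C,T_\C\otimes\psi_*^{-k}).$$
Here $O$ is the local ring of a chart of $\mathcal{T}$ at the generic point of $\W$, and $F$ is its fraction field.

\emph{Two constraints.} We work in an affine neighbourhood of the generic point of $q(Z)$. It can be taken Cohen--Macaulay, since $X$ is normal and this point has codimension two. Every function $f$ on it lifts to the given deformation. So does every section $\Omega$ of $\omega_X$, because the dualizing sheaf of a Cohen--Macaulay morphism commutes with base change \cite[Theorem 3.6.1]{Co}. On $V$ the obstructions to these liftings are the images of $\xi$ under $\zeta\mapsto\zeta(f)$ and under the Lie derivative $\zeta\mapsto L_\zeta\Omega$. Consequently, on the stack,
\begin{equation}\label{constraints}
\langle c,df\rangle=0\ \text{ in }\mathcal{H}^2_Z(\OO_\X),\qquad L_c\Omega=0\ \text{ in }\mathcal{H}^2_Z(\omega_\X)
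\end{equation}
for all functions $f$ and top forms $\Omega$ invariant under the involution $\sigma$ of the tail.

If $\ch(K)\neq2$, every rational function $y$ on $\C$ is the restriction to $\Delta'$ of an invariant function, by averaging. Then $c_k(y)=0$ for all $y$, a contradiction.

\emph{Characteristic two.} Let $\E\to B$ be a versal family of the curve underlying the tail, pointed by its marking in genus one. Number the other markings $x_1,\dots,x_m$. A chart of $\X$ at a general point of $Z$ is the blow-up of the small diagonal in the fibre power $\E^m$, with $\sigma$ acting diagonally. Let $w$ be a relative coordinate on $\E$ near the fixed point, and $w_a=w(x_a)$. The leading form of $w_a-w_b$ along $\Delta'$ is $z_{ab}$. Write
$$\sigma(w_b-w_1)=s_1(w_b-w_1)+s_2(w_b-w_1)^2+\cdots,$$
where the $s_i$ are functions of $x_1$. A general tail is an Artin--Schreier cover $y^2+y=\varphi(x)$ with $\varphi$ having simple poles. So at a fixed point $\sigma$ is the identity to first order and not to second order, and $s_1,s_2$ are units. Put $x=(w_2-w_1)/(w_3-w_1)$. Then the invariant function
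$$t_{123}=\tr x\quad\text{has leading form}\quad\frac{s_2}{s_1}\cdot\frac{z_{12}z_{23}}{z_{13}}.$$

If $m\geq4$, then $k=1$ and $c_1=\partial_\phi$ with $\phi\in(F/O)^m$. The invariant function $t_{123}/t_{124}$ restricts to $z_{23}z_{14}/z_{13}z_{24}$. By (\ref{constraints}) and (\ref{dlog}) we get $\phi_1=\phi_3$. By symmetry all the $\phi_a$ are equal, that is $c_1=0$.

Let $m=3$ and $t=t_{123}$. Differentiating $x^2+tx+x\,\sigma x=0$ gives $t\,dx=x\,dt+d(x\,\sigma x)$, so $t\langle c,dx\rangle=0$. As $x$ is a coordinate on $\C=\PP^1$, this forces $k=1$. Thus $c$ is the class of a vector field $\zeta=\sum\phi_a(x_1)\,\partial/\partial w_a$ with $\phi_a\in F$.

Let $\Omega_0$ be the volume form on $\E^3$ obtained from a volume form on $B$ and, in each factor, a global relative differential not vanishing at the fixed point. It is invariant, because $\sigma$ acts on global differentials by $-1=1$. Every top form pulled back from $\E^3$ vanishes along $\Delta'$, and $\Omega=\Omega_0/t$ is an invariant generator of $\omega_\X$. In the formula
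$$L_\zeta\Omega=\frac{L_\zeta\Omega_0}{t}-\frac{\zeta(t)}{t}\,\Omega$$
the first term has no pole along $\Delta'$, and $\zeta(t)/t$ has polar part $\sum_{a<b}(\phi_a-\phi_b)/z_{ab}$. By (\ref{constraints}) and (\ref{dlog}) all the $\phi_a-\phi_b$ lie in $O$. So again $c_1=0$, a contradiction.
\end{proof}

\begin{Corollary}\label{der}
Let $\mathcal{P}=\OO_X(*D)/\OO_X$. Then $T^1_X\cong\Der_K(\OO_X,\mathcal{P})$.
\end{Corollary}
\begin{proof}
Let $\iota:V\to X$ be the inclusion. By normality $\OO_X(*D)=\iota_*\OO_V$, so there is an exact sequence
$$H^0(V,T_V)\to\Der_K(\OO_X,\mathcal{P})\to\Ext^1(\Omega_X,\OO_X)\to\Ext^1(\Omega_X,\iota_*\OO_V).$$
The first group vanishes by Proposition \ref{open}. The last one injects into $H^1(V,T_V)$ by adjunction, so the last map is zero by Proposition \ref{trivialV}.
\end{proof}

\subsection{Deformations along the elliptic tails}
The \emph{leading form} of a section $f$ of $\OO_\X(k\Delta)$ is its class $\bar f$ in $N^k$. Let $\delta:\OO_X\to\mathcal{P}$ be a non-zero derivation, and let $k\geq1$ be the largest order of pole along $\Delta$ of its values. Taking leading forms gives a non-zero derivation $\bar\delta:\OO_X\to N^k$ on the smooth locus of $\Delta$. We denote by $\sigma$ the involution of the elliptic tail. It acts trivially on $\Delta$, and generates the automorphism group at each point of a general test family.

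Suppose that $\ch(K)=2$. On a Weierstrass model of the tail, let $z=x/y$ and let $\alpha=\alpha_1\in H^0(\lambda)$ be the Hasse invariant. Then
\begin{equation}\label{inv}
1/\sigma z=1/z+\alpha+O(z),\qquad\sigma z=z+\alpha z^2+\cdots.
\end{equation}
Let $\Delta^{\circ}\subset\Delta$ be the locus $\alpha\neq0$ if $g=1$, and the union of the general test families if $g\geq2$. For a local function $f$, the trace $\tr f$ vanishes on $\Delta$. Its class $\theta(f)\in N^{\vee}$ defines a derivation $\theta$.

In genus one $\theta$ is explicit. Contract the rational components, take $x_n$ as origin and set $z_a=z(x_a)$. The $z_a$ generate the ideal of $\Delta$, and their leading forms are the coordinates of Section \ref{Skap}. By (\ref{inv}), for any $l$ and any $f\in\OO(l\Delta)$,
\begin{equation}\label{trace}
\tr f\in\OO((l-1)\Delta)\ \text{ has leading form }\ \alpha\,\theta_0\bar f,\qquad\text{where }\theta_0=\sum z_a^2\,\frac{\partial}{\partial z_a}.
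\end{equation}
Note that $\theta_0^2=0$, that $\theta_0$ commutes with every $\partial_v$, and that $\theta_0\ell=\ell^2$ for linear forms $\ell$ over $\mathbb{F}_2$. The zeros of $\theta_0$ on $\PP^{n-2}$ are the $\mathbb{F}_2$-points.

\begin{Lemma}\label{theta}
Let $\ch(K)=2$. If $g\geq2$, then $\theta$ is tangent to the general test family $\Gamma\cong C$, and vanishes on it at most at the markings of $C$. For all $g\geq1$, the sheaf $\OO_D$ is the kernel of $\theta$ in $\OO_\Delta$ along $\Delta^{\circ}$.
\end{Lemma}
\begin{proof}
Let $w$ be a coordinate on $C$ at an unmarked attaching point. A normal vector to $\Delta$ is obtained by gluing $zw=\epsilon$, with $\epsilon^2=0$, to the trivial deformations of the punctured components. Its image under $\sigma$ is obtained from $(\sigma z)w=\epsilon$. This equation reads $zw'=\epsilon$ with $w'=w\,\sigma z/z$, and by (\ref{inv}) we have $w'=w+\alpha\epsilon$ on the punctured curve $C$. So the two vectors differ by a motion of the attaching point with speed $\alpha$. This proves the first claim.

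Let $t$ be a local equation of $\Delta$. The restriction of $\sigma t/t$ to $\Delta$ has square one, so it equals one. Hence $\tr$ maps $\OO(\Delta)$ to $\OO$. We claim that at each point of $\Delta^{\circ}$ some $h\in\OO(\Delta)$ has invertible trace.
\begin{itemize}
\item[-] If $g=1$, take $h=1/z_a$, where $z_a$ is an equation of $\Delta$.
\item[-] If $g\geq2$ and $\theta\neq0$ at the point, take $h=f/t$, where $f$ vanishes there and $\theta(f)$ does not.
\item[-] If $g\geq2$ and the attaching point has reached $x_i$, take $h=1/t$. Indeed, letting $x_i$ run along the tail gives a $\sigma$-stable curve through the point, transverse to $\Delta$, on which $\sigma$ is given by (\ref{inv}).
\end{itemize}
Dividing by the trace, we get $\tr h=1$. If $\theta(f)=0$, the invariant function $\tr(hf)=f+\sigma h\cdot\tr f$ has the same restriction to $\Delta$ as $f$. Conversely, invariant functions are killed by $\theta$.
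\end{proof}

\begin{Proposition}\label{reduce}
If $\delta\neq0$, then $\ch(K)=2$ and $g=1$. Moreover, along $\Delta^{\circ}$, the derivation $\bar\delta$ factors through $\OO_D$ and kills the $j$-invariant and the squares of functions on $\Delta$.
\end{Proposition}
\begin{proof}
If $\ch(K)\neq2$, then $\sigma$ is a reflection along a general test family $\Gamma$. So $k$ is even, and $q^*\Omega_X|_\Delta$ is an extension of $\Omega_\Delta$ by $N^{-2}$. Neither $T_\Delta\otimes N^k$ nor $N^{k+2}$ has sections on $\Gamma$, by Lemma \ref{test} and Section \ref{Skap}. Hence $\bar\delta=0$, which is absurd.

Let $\ch(K)=2$. At the generic point of $\Delta$ choose $x$ with $\theta(x)\neq0$. Then $t=\tr x$ is an equation of both $\Delta$ and $D$. For any local function $f$ the quotient $\tr f/t$ is invariant. Also, on $\Delta$ we can write generically $f=f_0+f_1x$, with $f_0$ and $f_1=\theta(f)/\theta(x)$ in $\OO_D$.

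The first remark gives $\bar\delta(\tr f)=s\,\theta(f)$, where $s=\bar\delta(t)/\theta(x)$ is a rational section of $N^{k+1}$. So $s\theta$ is regular on $\Delta^{\circ}$. If $g\geq2$, it restricts to a section of $T_C\otimes N^k$ on $\Gamma$, which is zero. If $g=1$, then for a general tail $s$ is a section of $\OO(-k-1)$ on $\PP^{n-2}$ which is regular in codimension one. In both cases $s=0$, so $\bar\delta$ factors through $\OO_D$.

The second remark now gives $\bar\delta(f^2)=s'\theta(f)^2$ for a rational section $s'$ of $N^{k+2}$. The same argument, with $T_C^{2}\otimes N^k$ and $\OO(-k-2)$, shows that $s'=0$.

Finally, let $y$ be the $j$-invariant if $g=1$, or any rational function on $\mathcal{M}_{1,1}\times\mathcal{M}_{g-1,n}$ if $g\geq2$. By Lemma \ref{theta} it is a section of $\OO_D$ along the whole of a general $\Gamma$. So $\bar\delta(y)$ restricts to a section of $N^k$ on $\Gamma$, and therefore vanishes. For $g\geq2$ these functions and the squares generate the function field $\ker\theta$ of $D$, so $\bar\delta=0$. Hence $g=1$.
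\end{proof}

\subsection{Genus one in characteristic two}
From now until the end of the section $\ch(K)=2$, $g=1$, $n\geq4$ and $\sum a_i>1$. The coarse space of $\Delta$ is $\PP^1\times\C$, with coordinate $j$ on $\PP^1$, and $N=\lambda^{-1}\boxtimes\OO(-1)$. Since $\Delta$ and $D$ have a common equation at the generic point, $\OO_X(D)/\OO_X$ is a subsheaf of $q_*N$. The next lemma produces sections of it, as well as functions on $X$.

\begin{Lemma}\label{lift}
Let $l\in\{0,1\}$, and let $\varphi$ be a section of $\OO(-l)$ near a point $P\in\PP^1\times\C$ with $\theta_0\varphi=0$. If $j(P)=0$, assume that $\varphi$ is divisible by $j$. Then $\alpha^{-l}\varphi$ is the leading form of a section of $\OO_X(lD)$ near $P$.
\end{Lemma}
\begin{proof}
This can be checked after completion. Let $G$ be the automorphism group of the tail and $O$ its deformation ring. Then $G/\langle\sigma\rangle$ is the Galois group of $O$ over the complete local ring of $\PP^1$; let $\Tr$ be the corresponding trace. Put $\varphi_0=\varphi/j$ if $j(P)=0$, and $\varphi_0=\varphi$ otherwise. Let $z_a$ be an equation of $\Delta$ at $P$.

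Given $u\in O$, choose $\chi\in\OO((l+1)\Delta)$ with leading form $u\varphi_0/z_a$. As $\theta_0(1/z_a)=1$, formula (\ref{trace}) shows that $\tr\chi$ has leading form $\alpha u\varphi_0$. The section $\alpha^{-l}\varphi_0$ of $N^l$ is $G$-invariant. Hence $\sum_{\gamma\in G}\gamma\chi$ is a section of $\OO_X(lD)$ with leading form
$$\Tr(\alpha^{l+1}u)\cdot\alpha^{-l}\varphi_0.$$
If $j(P)\neq0$, then $G=\langle\sigma\rangle$ and $\alpha$ is a unit, and we are done.

If $j(P)=0$, the family $y^2+\alpha xy+y=x^3$ is versal. So $O=K[[\alpha]]$, and
$$j=\frac{\alpha^{12}}{1+\alpha^3},\qquad\frac{dj}{d\alpha}=\frac{\alpha^{14}}{(1+\alpha^3)^2}.$$
The ramification index is $12$ and the different has exponent $14$. Therefore $\Tr(\alpha^iO)$ is generated by $j^{\lfloor(i+14)/12\rfloor}$ \cite[III, Proposition 7]{Se}. Taking $i=l+1$, we find $u$ with $\Tr(\alpha^{l+1}u)=j$.
\end{proof}

For $n=4$, the surface $\C$ is the blow-up of $\PP^2$ at the points $z_a=z_b=z_c$ with $\{a,b,c\}$ heavy. The field $\partial_v$ lifts to a section of $T_\C\otimes\psi_*^{\vee}$ exactly when it vanishes at these points, that is when $v$ belongs to
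$$L_A=\{v\in K^4/K\ :\ v_a=v_b=v_c\text{ for every heavy triple }\{a,b,c\}\}.$$

\begin{Proposition}\label{upper}
Every non-zero derivation $\delta:\OO_X\to\mathcal{P}$ has $k=1$ and is given by $\delta(f)=\alpha^{-1}\partial_v\bar f$ for some $v\in K^n/K$. Moreover $n=4$ and $v\in L_A$.
\end{Proposition}
\begin{proof}
We first work over $B=\PP^1\setminus\{0,\infty\}$, where $\alpha$ trivializes $\lambda$. Let $\mathcal{Q}$ be the cokernel of $\theta_0:\OO(-1)\to T_{\PP^{n-2}}$, pulled back to $B\times\PP^{n-2}$. Where $\theta_0\neq0$ it spans a $2$-closed foliation. So there are relative coordinates $x,y_2,\dots,y_{n-2}$ such that $\ker\theta_0$ is generated by $j$, the squares and the $y_i$. By Proposition \ref{reduce}, $\bar\delta$ is the restriction of the vector field $\sum\bar\delta(y_i)\,\partial/\partial y_i$, and such a field is unique modulo $\theta_0$. Thus $\bar\delta$ defines a section of $\mathcal{Q}(-k)$ outside a subset of codimension two.

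\emph{Step 1: this section extends to $B\times\PP^{n-2}$.} If $n\geq5$, then $\mathcal{Q}$ has projective dimension one and is locally free outside codimension three. So it is reflexive, and the claim follows.

Let $n=4$, and let $P$ be one of the seven zeros of $\theta_0$; these include the points blown up in $\C$. Choose affine coordinates $u_i=\ell_i/\ell$ centred at $P$, with $\ell,\ell_1,\ell_2$ linear forms over $\mathbb{F}_2$. Set $\mu_i=u_i+u_i^2$, so that $\theta_0u_i=\theta_0\mu_i=\ell\mu_i$. Near $B\times P$ the kernel of $\theta_0$ is generated by $j$, the squares and $\mu_1\mu_2$. The section $\bar\delta(\mu_1\mu_2)$ is regular there by normality. If it lies in the ideal $(\mu_1,\mu_2)$, then $\bar\delta$ is induced by a regular vector field. So we must show that it vanishes on $B\times P$.

If $P$ is blown up in $\C$, then $\mu_1/\mu_2$ belongs to $\OO_D$ at the generic point of the exceptional divisor. The claim then follows from $\bar\delta(\mu_1\mu_2)=\mu_2^2\,\bar\delta(\mu_1/\mu_2)$.

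Otherwise, let $t=z_a$ be an equation of $\Delta$ at a point $(j_0,P)$, and lift $u_i$ to functions $\tilde u_i$ on a chart of $\X$. Consider the invariant functions
$$m_i=\tr\tilde u_i=t\tilde\mu_i,\qquad e_{il}=\frac{m_im_l}{t\cdot\sigma t}.$$
On $\Delta$ we have $\tilde\mu_i=\beta\mu_i$ for a unit $\beta$, and $e_{12}=\beta^2\mu_1\mu_2$. The completed local ring of the chart is $R=K[[j-j_0,t,\tilde\mu_1,\tilde\mu_2]]$. Represent the values of $\delta$ by invariant elements of $R[1/t]$. The relation $m_1e_{12}=m_2e_{11}$ gives
$$t\tilde\mu_1\,\delta(e_{12})+t\tilde\mu_2\,\delta(e_{11})\in R+(\tilde\mu_1,\tilde\mu_2)^2R[1/t].$$
Looking at the coefficient of $\tilde\mu_1$, we see that $\delta(e_{12})$ has at most a simple pole on the $\sigma$-stable surface $\tilde\mu_1=\tilde\mu_2=0$. On this surface $\tr(1/t)$ is a unit, $j$ is invariant, and traces of regular functions are divisible by $t$. So no invariant function on it has a simple pole along $t=0$. Hence $\delta(e_{12})$ is regular on the surface, and $\bar\delta(e_{12})=\beta^2\bar\delta(\mu_1\mu_2)$ vanishes on $B\times P$.

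\emph{Step 2: the form of $\delta$.} Since $H^1(\PP^{n-2},\OO(-k-1))=0$, our section lifts to $T_{\PP^{n-2}}(-k)$. So $k=1$ and $\delta(f)=\alpha^{-1}\partial_v\bar f$, where $v$ has coefficients in $K[j,j^{-1}]$.

A cross-ratio $y=z_{13}z_{24}/z_{14}z_{23}$ is killed by $\theta_0$. By Lemma \ref{lift}, $y$ extends to $X$ at the generic point of $\{\infty\}\times\C$, and $jy$ extends at the generic point of $\{0\}\times\C$. We apply (\ref{dlog}) to all the cross-ratios. It shows that $v$ is regular at $\infty$, and that $j\alpha^{-1}v$ is regular at $\alpha=0$. As $j/\alpha$ has order $11$ and $j$ has order $12$, the vector $v$ has no pole at $j=0$ either. So $v$ is constant.

\emph{Step 3: the conditions on $v$.} If $n=4$ and $P$ is blown up, then $\partial_v(\mu_1/\mu_2)$ is regular along the exceptional divisor. So $\partial_v$ vanishes at $P$, and $v\in L_A$.

Let $n\geq5$. On the family of Weierstrass curves, let $1,\gamma$ be a local basis of the direct image of $\OO(x_1+x_2)$. Near the origin $\gamma=u/(z-z_1)(z-z_2)$ with $u$ a unit. The ratio
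$$\frac{\gamma(x_3)-\gamma(x_4)}{\gamma(x_3)-\gamma(x_5)}$$
does not depend on the choice of $\gamma$, so it is a rational function on $X$. It is regular at the generic point of $\{0\}\times\C$, and its restriction to $\Delta$ is
$$\frac{z_{34}\,z_{15}\,z_{25}\,(z_1+z_2+z_3+z_4)}{z_{35}\,z_{14}\,z_{24}\,(z_1+z_2+z_3+z_5)}.$$
By (\ref{dlog}), $\alpha^{-1}(v_3-v_4)$ is regular at $\alpha=0$, so $v_3=v_4$. By symmetry $v=0$, a contradiction.
\end{proof}

It remains to construct the exceptional deformations.

\begin{Proposition}\label{lower}
Let $n=4$ and $v\in L_A$. Then $f\mapsto\alpha^{-1}\partial_v\bar f$ is a derivation $\OO_X\to\OO_X(D)/\OO_X$, and it is non-zero if $v\neq0$.
\end{Proposition}
\begin{proof}
Let $f$ be a local function on $X$. Then $\bar f$ is a local function on $\PP^1\times\C$ killed by $\theta_0$. So $\varphi=\partial_v\bar f$ is a regular section of $\OO(-1)$, also killed by $\theta_0$. By Lemma \ref{lift} we only have to prove that $\varphi$ vanishes on $j=0$.

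Let $f_0$ be the restriction of $\bar f$ to $j=0$, viewed as a homogeneous function of degree zero in $z_1,z_2,z_3$. It is the leading form of a rational function on $E^3$ invariant under the automorphisms of the supersingular curve $E:y^2+y=x^3$. Let $\omega^2+\omega=1$. The automorphisms $(x,y)\mapsto(x+1,y+x+\omega)$ and $(x,y)\mapsto(x,y+1)$ act on $z=x/y$ by
$$z\mapsto z+z^2+\cdots\qquad\text{and}\qquad z\mapsto z+z^4+\cdots.$$
The lowest order terms of the two invariance relations, together with Euler's relation, give
$$\sum_{a=1}^3z_a^{e}\,\frac{\partial f_0}{\partial z_a}=0\qquad\text{for }e=1,2,4.$$
The determinant of the $3\times3$ matrix $(z_a^e)$ is a non-zero polynomial. Hence $df_0=0$, and $\varphi$ vanishes on $j=0$. Finally, if $v\neq0$, then by (\ref{dlog}) the derivation does not kill all the cross-ratios.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Corollary \ref{der} and Proposition \ref{reduce}, $X$ is rigid unless $\ch(K)=2$, $g=1$ and $\Delta\neq\emptyset$, the last condition meaning $\sum a_i>1$. In that case Propositions \ref{upper} and \ref{lower} give $T^1_X=0$ for $n\geq5$, and $T^1_X\cong L_A$ for $n=4$. The space $L_A$ has dimension three if no triple is heavy, and dimension one if exactly one is. It is zero if two triples are heavy, since they overlap and cover all four markings.
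\end{proof}

\section{Hassett spaces with weights summing to two}\label{Stwo}
Let $\widetilde{A}[n]=(a_1,\dots,a_n)$ be rational weights with $0<a_i<1$ and $\sum a_i=2$. As in \cite[Section 2.1.2]{Ha}, let $\cM_{0,\widetilde{A}[n]}$ be the quotient $(\PP^1)^n\quot SL_2$ for the linearization $\OO(a_1,\dots,a_n)$. For $n\leq4$ it is a point or a line.

\begin{Theorem}\label{two}
Let $K$ be any field. If $n\neq6$, then $\cM_{0,\widetilde{A}[n]}$ is rigid. If $n=6$, the dimension of $T^1$ is the number of partitions of the markings into two triples of weight one. In this case the deformations are unobstructed and the general one is smooth.
\end{Theorem}
\begin{proof}
Let $n\geq5$ and $X=\cM_{0,\widetilde{A}[n]}$. Let $Y$ be the Hassett space obtained by increasing $a_1$ slightly. In any partition of the markings in two parts, one part is light for $Y$, so $Y$ parametrizes only irreducible curves. We get a morphism $f:Y\to X$. It is an isomorphism except possibly over the strictly semistable points, which correspond to the partitions $I\sqcup J$ into two sets of weight one.

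Fix such a partition with $1\in I$, and set $a=|I|-1\geq1$ and $b=|J|-1\geq1$. Consider the configurations in which no marking of $I$ meets a marking of $J$. Placing one marking of $I$ at $0$ and one of $J$ at $\infty$ identifies their quotient with a neighbourhood of the vertex in
$$C_{a,b}=(\Aff^a\times\Aff^b)\quot\mathbb{G}_m,$$
where the weights are $1$ and $-1$. Over this neighbourhood, $Y$ is open in the total space of $\OO(-1)^{\oplus b}$ on $\PP^{a-1}$.

For $k\geq0$ the bundles $T_{\PP^{a-1}}(k)$ and $\OO(k-1)$ have no higher cohomology. So $R^pf_*T_Y=0$ for $p>0$. The inclusion $f_*T_Y\subseteq T_X$ has cokernel of finite length. Hence Theorem \ref{stack} gives $H^p(X,T_X)=0$ for all $p>0$. By the local-to-global spectral sequence, $T^1_X$ is the direct sum of the spaces $T^1_{C_{a,b}}$.

If $a=1$ or $b=1$, the cone is smooth. Otherwise, let $U$ be the complement of the vertex. As in Corollary \ref{der}, $T^1_{C_{a,b}}$ injects into $H^1(U,T_U)$. On the $\mathbb{G}_m$-torsor $U'=(\Aff^a\setminus0)\times(\Aff^b\setminus0)$ over $U$, the pull-back of $T_U$ is $\OO^{\oplus(a+b)}/\OO$, with generators of weight $\pm1$. By the K\"unneth formula the weights $0,\pm1$ do not occur in $H^1(U',\OO)$, nor in $H^2(U',\OO)$ unless $a=b=2$. So the cone is rigid unless $a=b=2$.

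In that case $n=6$, and the cone is the node $xy=zw$, whose $T^1$ has dimension one in every characteristic. This proves the statements on $T^1_X$. For $n=6$ the variety $X$ has only nodes and $H^2(X,T_X)=0$. Therefore its deformations are unobstructed and smooth the nodes independently.
\end{proof}

\end{document}
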